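\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Decomposing Steiner systems into hypertrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Motivated by the tree packing conjecture, Frankl asked how large a sequence of hypertrees can be packed into every Steiner triple system. We prove that every large $n$-vertex Steiner triple system decomposes exactly into any given hypertrees with the right total number of edges, provided that each has at most $(1-\eps)n$ vertices and maximum degree $o(n/\log n)$. For hypertrees of such degree, this answers Frankl's question asymptotically and gives an analogue of Ringel's conjecture. The theorem extends to every block size and to dense quasirandom linear hypergraphs.
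\end{abstract}

\section{Introduction}

A family of graphs or hypergraphs \emph{packs} into a host $G$ if $G$ contains edge-disjoint copies of its members. It \emph{decomposes} $G$ if the copies also use every edge. Two conjectures on trees have guided the study of decompositions into large pieces. Ringel conjectured that $2k+1$ copies of any tree with $k$ edges decompose $K_{2k+1}$. Gy\'arf\'as and Lehel~\cite{GL} conjectured that any trees of orders $1,2,\dots,n$ decompose $K_n$.

Joos, Kim, K\"uhn and Osthus~\cite{JKKO} proved both conjectures for large orders when the trees have bounded degree. Building on~\cite{ABHP,ABCT}, Allen, B\"ottcher, Clemens, Hladk\'y, Piguet and Taraz~\cite{ABCHPT} relaxed the degree bound to $cn/\log n$, in a theorem that decomposes dense quasirandom graphs into very general families of trees. Without a degree bound, Ringel's conjecture was proved for large $k$ by Montgomery, Pokrovskiy and Sudakov~\cite{MPS} and by Keevash and Staden~\cite{KS}.

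We study the corresponding problem for linear hypergraphs. An $r$-uniform hypergraph, or \emph{$r$-graph}, is \emph{linear} if any two vertices lie in at most one edge. It is a \emph{Steiner system} $S(2,r,n)$ if it has $n$ vertices and any two lie in exactly one edge; for $r=3$ these are the \emph{Steiner triple systems}. A \emph{hyperforest} is an $r$-graph whose vertex--edge incidence graph has no cycle, and a \emph{hypertree} is a connected hyperforest. Steiner systems are the complete graphs of this setting. Unlike $K_n$, however, they need not have any symmetry, and one has no control over which of them is given.

\begin{question}[Frankl, see~\cite{ER}]\label{q}
For which $s$ do any $3$-uniform hypertrees $T_3,T_5,\dots,T_{2s+1}$, where $T_i$ has $i$ vertices, pack into every Steiner triple system on $n$ vertices?
\end{question}

Clearly $s<n/2$ is necessary, and Frankl showed that $s\le (n+1)/4$ is sufficient. The question led Elliott and R\"odl~\cite{ER} to conjecture that a \emph{single} hypertree with $(1-o(1))n$ vertices can always be embedded. Im, Kim, Lee and Methuku~\cite{IKLM} proved this conjecture. They also indicated how their method packs $n/\mathrm{polylog}(n)$ almost-spanning hypertrees, which together use a vanishing proportion of the edges. Packings that use almost all the edges have been studied for special pieces, such as matchings~\cite{PS} and small configurations~\cite{HR}. The approximate decomposition theorem of Ehard and Joos~\cite{EJ} concerns much denser hosts, which are far from linear.

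Our main result gives exact decompositions of every large Steiner system.

\begin{theorem}\label{thm:main}
For all $r\ge3$ and $\eps>0$ there are $\delta>0$ and $n_0$ such that the following holds for $n\ge n_0$. Let $G$ be a Steiner system $S(2,r,n)$, and let $T_1,\dots,T_N$ be $r$-uniform hypertrees, each with at most $(1-\eps)n$ vertices and maximum degree at most $\delta n/\log n$. Then $T_1,\dots,T_N$ pack into $G$ if and only if $\sum_i e(T_i)\le e(G)$.
\end{theorem}

The hypertrees may all be different, their sizes may range from one edge to almost spanning, and there is no parity or divisibility condition. Three special cases follow by counting edges.

\begin{corollary}
For every $\eps>0$ there is $\delta>0$ such that the following hold for every Steiner triple system $G$ of sufficiently large order $n$, and for hypertrees of maximum degree at most $\delta n/\log n$.
\begin{enumerate}[(i)]
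\item Any hypertrees $T_3,T_5,\dots,T_{2s+1}$ as in Question~\ref{q} with $s\le(1/2-\eps)n$ pack into $G$.
\item If $n=6k+1$, then any $6k+1$ hypertrees with $k$ edges each decompose $G$.
\item If $T$ has at most $(1-\eps)n$ vertices and $e(T)$ divides $e(G)$, then $G$ decomposes into copies of $T$.
\end{enumerate}
\end{corollary}

The constant $1/2$ in (i) is best possible, and (ii) is the analogue of Ringel's conjecture. We do not settle Question~\ref{q} for hypertrees of larger degree, and the embedding theorem of~\cite{IKLM}, which has no degree bound, is not a special case of ours. Some degree bound is needed in Theorem~\ref{thm:main}: no Steiner triple system decomposes into stars with more than $n/3$ edges each. Indeed, the vertices that are not centers would form an independent set $I$ with $|I|>(n+1)/2$. But the edges joining one vertex of $I$ to the others use $|I|-1$ distinct vertices outside $I$.

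We prove Theorem~\ref{thm:main} in a more general form. Two distinct vertices are \emph{neighbors} if they lie in a common edge. An $n$-vertex linear $r$-graph is \emph{$(p,\alpha,k)$-typical} if every nonempty set $S$ of at most $k$ vertices has $(1\pm\alpha)p^{|S|}n$ common neighbors. Large Steiner systems are $(1,\alpha,4)$-typical.

\begin{theorem}\label{thm:typical}
For all $r\ge3$, $0<\eps\le1/2$ and $0<p\le1$ there are $\delta>0$ and $n_0$ such that the following holds for $n\ge n_0$. Let $G$ be a $(p,\eps/1000,4)$-typical linear $r$-graph on $n$ vertices. Let $\cF$ be a family of $r$-uniform hyperforests, each with at most $(1-\eps)n$ vertices and maximum degree at most $\delta n/\log n$, with at most $e(G)$ edges in total. Then $\cF$ packs into $G$.
\end{theorem}

\section{An outline of the proof}

The proof has an approximate part and an exact part.

For the approximate part we embed the hyperforests one at a time, at random, and show that the unused edges remain typical. This is the strategy used for graphs in~\cite{ABHP}. What it needs is a random embedding of one almost-spanning hyperforest that uses the edges of the host evenly. As in~\cite{ER}, we cut the hyperforest into bounded pieces and reconnect them through a reservoir. We first embed a small part containing the vertices at which pieces are attached. Running a random walk separately on each piece then defines a fractional matching, and Kahn's coloring theorem turns it into a random matching. Since a stationary random walk traverses all edges equally often, the resulting error can be made much smaller than the irregularity of the host. We may therefore build an absorber greedily without spoiling the approximate part.

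For the exact part we describe the absorber without reference to the hyperforests. A \emph{request} is a short list of interchangeable options: either edges through a common vertex, or short paths with common ends. Every large hyperforest has many leaf edges or many bare paths, and these can be moved so as to take any option of a request. We show that a small batch of hyperforests can serve any sufficiently sparse system of requests.

Uniformity $r\ge3$ enters through the following observation. Let $g$ and $g'$ be disjoint edges, with ends $x\in g$ and $y\in g'$ specified. Then \emph{any} edge meeting both $g\setminus\{x\}$ and $g'\setminus\{y\}$ completes an $x$--$y$ path of length three. Thus a bare path can exchange one edge for another while keeping all its other edges. We combine such exchanges using Montgomery's distributive absorption~\cite{Mo}. In contrast with~\cite{ABCHPT}, we need no result on the existence of designs.

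We reserve a sparse random set $R$ of edges and split the family into three batches.
\begin{enumerate}[(1)]
\item A small first batch is embedded so that it can later absorb any $m$ edges of $R$, for a suitable $m$.
\item The second batch covers almost all the remaining edges outside $R$.
\item A very small third batch covers the rest of these edges, and otherwise uses edges of $R$.
\end{enumerate}
Exactly $m$ edges of $R$ then remain, and the first batch absorbs them.

\medskip
\noindent\textbf{Organization.} Section~\ref{sec:pre} collects notation and tools. Section~\ref{sec:random} contains the approximate part, and Section~\ref{sec:abs} treats requests and absorbers. We prove Theorem~\ref{thm:typical} in Section~\ref{sec:proof}. Two lemmas on the structure of hyperforests are proved in Appendix~\ref{sec:app}.

\section{Preliminaries and notation}\label{sec:pre}

Throughout, we fix $r\ge3$ and $0<\eps\le1/2$, and we put
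\[
\alpha=\eps/1000,\qquad \sigma=1/(200r).
\]
We write $a\ll b,c$ to mean that $a>0$ is sufficiently small in terms of $b,c,r$ and $\eps$. We abbreviate $(p,a,2)$-typical to \emph{$(p,a)$-typical}.

Let $H$ be a linear $r$-graph. We write $v(H)$, $e(H)$ and $\Delta(H)$ for its order, size and maximum degree, $N(v)$ for the set of neighbors of $v$, and $N(S)$ for the set of common neighbors of $S$. Thus $|N(v)|=(r-1)\deg(v)$. For neighbors $u,v$, the edge containing both is $[uv]$. We write $H-X$ for deletion of a vertex set and $H\setminus H'$ for deletion of an edge set. A \emph{flag} is a pair $(v,e)$ with $v\in e\in E(H)$. A hyperforest with at most $n$ vertices has at most $n/(r-1)$ edges, and so at most $2n$ flags.

An \emph{$x$--$y$ path of length $\ell$} is a sequence of $\ell$ edges in which consecutive edges share one vertex and all other pairs are disjoint, with distinct \emph{ends} $x$ and $y$ lying only in the first and only in the last edge, respectively. A path in a hyperforest is \emph{bare} if the other edges meet it only in its ends. By linearity, a vertex other than $x,y$ lies in at most $2r$ of the $x$--$y$ paths of length two in $H$, and an edge lies in at most $r$ of them.

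A hyperforest is \emph{rooted} by choosing a root in each component. The vertex of an edge nearest to the root is its \emph{top}. The other vertices are the \emph{children} of the edge and of its top, and the top is their \emph{parent}.

\begin{lemma}\label{lem:split}
Let $1/K\ll\gamma$. Every hyperforest $F$ with at most $n$ vertices has subhyperforests $F_0\subseteq F_1\subseteq F$ with the following properties.
\begin{enumerate}[(i)]
\item $v(F_0)\le\gamma n$ and $v(F)-v(F_1)\le\gamma n$.
\item $F_1$ is obtained from $F_0$ by adding hypertrees with at most $K$ vertices each, called \emph{pieces}, which are disjoint outside $F_0$. Each piece has a vertex outside $F_0$ and at most one vertex in $F_0$, called its \emph{anchor}.
\item $F$ is obtained from $F_1$ by repeatedly adding either an edge with exactly one old vertex, or a path of length two whose only old vertices are its two ends.
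\end{enumerate}
\end{lemma}

The next lemma is a version of a standard dichotomy for trees; see~\cite{Kr}. A \emph{leaf edge} is an edge with at least $r-1$ vertices of degree one. We say that a hyperforest has \emph{leaf type} if it has at least $\sigma n$ leaf edges, and \emph{path type} if it has at least $\sigma n$ vertex-disjoint bare paths of length seven.

\begin{lemma}\label{lem:type}
Every hyperforest with at least $n/(4r)$ edges has leaf type or path type.
\end{lemma}

Besides the Chernoff bound and the bounded differences inequality, we use the following consequence of Freedman's inequality~\cite{Fr}.

\begin{lemma}\label{lem:freedman}
Let $Y_1,Y_2,\dots\in[0,M]$ be a finite sequence of random variables adapted to a filtration, and let $\mu_i$ be the expectation of $Y_i$ given the past. If $\sum_i\mu_i\le T$ always holds, then for $0<t\le T$,
\[
\PP\Big(\Big|\sum_i(Y_i-\mu_i)\Big|\ge t\Big)\le2\exp\Big(-\frac{t^2}{3MT}\Big).
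\]
\end{lemma}

In all our applications $T=O(n)$, $t=\Omega(n)$, and $M$ is a sufficiently small multiple of $n/\log n$. The failure probability is then at most $n^{-10}$. If a process is stopped early, the remaining $Y_i$ are taken to be zero.

A \emph{$\beta$-random} set contains each vertex independently with probability $\beta$.

\begin{lemma}\label{lem:set}
Let $1/n\ll\beta,p$, where $\beta\le1/2$. Let $H$ be $(p,a)$-typical on $n$ vertices, where $a\le3\alpha$, and let $X$ be $\beta$-random. With probability at least $1-n^{-10}$ the following hold.
\begin{enumerate}[(i)]
\item $|X|=(1\pm1/3)\beta n$, and $H-X$ is $(p(1-\beta)^{r-2},a+\alpha/2)$-typical.
\item Any two distinct vertices of $H$ are the ends of at least $\beta^{2r}p^2n$ paths of length two whose other vertices lie in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
All but at most $r$ common neighbors of $u$ and $v$ determine a $u$--$v$ path of length two, which has $2r-3$ vertices besides its ends. These all avoid $X$ with probability $(1-\beta)^{2r-3}$ and all lie in $X$ with probability $\beta^{2r-3}$. The other vertices of an edge at $v$ all avoid $X$ with probability $(1-\beta)^{r-1}$. One vertex affects each of the corresponding counts by at most $2r$. The bounded differences inequality and a union bound complete the proof.
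\end{proof}

We use Kahn's extension of the Pippenger--Spencer theorem~\cite{PS} in the following special case.

\begin{theorem}[Kahn~\cite{Ka}]\label{thm:kahn}
Let $1/D\ll\zeta,1/k$. The edges of a linear hypergraph with maximum degree at most $D$ and edges of size at most $k$ can be partitioned into at most $(1+\zeta)D$ matchings.
\end{theorem}

\begin{corollary}\label{cor:matching}
Let $\theta\ll1/D\ll\zeta,1/k$. Consider a hypergraph, possibly with repeated edges, whose edges have sizes between $2$ and $k$ and weights $w(e)\ge0$. Suppose that every vertex lies in edges of total weight at most $1$, and every pair of vertices lies in edges of total weight at most $\theta$. Then there is a random matching $M$ such that, for all distinct edges $e,f$,
\[
(1-\zeta)w(e)\le\PP(e\in M)\le w(e)\qquad\text{and}\qquad\PP(e,f\in M)\le D^2w(e)w(f).
\]
\end{corollary}

\begin{proof}
Select each edge $e$ independently with probability $Dw(e)$. Discard every selected edge that shares two vertices with another selected edge, or that has a vertex in more than $(1+\zeta/4)D$ selected edges. Given that $e$ is selected, the first event has probability at most $k^2D\theta\le\zeta/8$, and the second has probability at most $\zeta/8$ by the Chernoff bound. By Theorem~\ref{thm:kahn}, the remaining edges split into $\lceil(1+\zeta/2)D\rceil$ possibly empty matchings. Choose one uniformly at random.
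\end{proof}

Finally, we need the following two results.

\begin{theorem}[Haxell~\cite{Ha}]\label{thm:haxell}
If the vertices of a graph with maximum degree at most $d\ge1$ are partitioned into classes of size at least $2d$, then some independent set meets every class.
\end{theorem}

\begin{lemma}[Montgomery~{\cite[Lemma 2.8]{Mo}}]\label{lem:template}
For every sufficiently large $m$ there is a bipartite graph with maximum degree at most $40$ and classes $Q$ and $Y\cup Z$, where $Y,Z$ are disjoint, $|Q|=3m$ and $|Y|=|Z|=2m$, such that for every $Z'\subseteq Z$ of size $m$ there is a perfect matching between $Q$ and $Y\cup Z'$.
\end{lemma}

\section{Random embeddings}\label{sec:random}

Let $H$ be $(p,3\alpha)$-typical on $n$ vertices, with $p\ge p_0$. Until the end of the proof of Lemma~\ref{lem:single}, the constants in $O(\cdot)$ depend only on $r$ and $p_0$. Let $W$ be the transition matrix of the random walk on $H$, so $W(u,v)=1/|N(u)|$ for $v\in N(u)$. Its stationary distribution is $\pi(v)=\deg(v)/(re(H))$. Typicality gives $W(u,v)=O(1/n)$ and
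\begin{equation}\label{eq:walk}
\pi(v)=\frac{1\pm7\alpha}{n},\qquad W^2(u,v)\ge\frac1{2n},\qquad W^2(u,v)\le\frac{1+10\alpha}{n}\ \text{ if }u\ne v.
\end{equation}

Given a set $X\subseteq V(H)$, the \emph{greedy embedding} of a small rooted hyperforest is defined as follows. Call a vertex of $H$ \emph{free} if it is unused and not in $X$. Process the roots and edges in a fixed order in which the top of each edge is embedded before the edge is processed. Embed a root according to $\pi$ conditioned on the free vertices. To embed an edge, choose uniformly an edge at the image of its top whose other vertices are free, and map the children to these vertices in a random order.

The errors caused by avoiding used vertices do not accumulate with depth.

\begin{lemma}\label{lem:greedy}
Let $1/n\ll\beta\ll p_0$ and $|X|\le2\beta n$. The greedy embedding $\varphi$ of a rooted hyperforest $F$ with at most $\beta n$ vertices has the following properties.
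\begin{enumerate}[(a)]
\item For distinct $x,y\in V(F)$ and any $u,v\in V(H)$, we have $\PP(\varphi(x)=u)=O(1/n)$ and $\PP(\varphi(x)=u,\varphi(y)=v)=O(1/n^2)$.
\item Each flag of $F$ is mapped to each flag $(v,e)$ of $H$ with $e\cap X=\emptyset$ with probability $(1\pm O(\beta))/(re(H))$.
\end{enumerate}
\end{lemma}

\begin{proof}
At any time at most $3\beta n$ edges at a vertex $u$ are unavailable. So the process does not get stuck, and each available edge at $u$ is chosen with probability $(1+O(\beta))/\deg(u)$. In particular, given all earlier steps, a vertex is mapped to any specified place with probability $O(1/n)$. This proves (a), except when $x,y$ are children of the same edge. In that case the top must be mapped into $[uv]$, and then $[uv]$ must be chosen, which again has probability $O(1/n^2)$.

Let $\nu_x$ be the distribution of $\varphi(x)$. Let $f$ be an edge with top $z$, and let $(u,e)$ be a flag with $e\cap X=\emptyset$. By (a), the probability that $\varphi(z)=u$ and another vertex of $e$ is used is $O(\beta/n)$. Hence
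\begin{equation}\label{eq:step}
\PP(\varphi(z)=u,\ \varphi(f)=e)=\frac{\nu_z(u)}{\deg(u)}\pm O(\beta/n^2).
\end{equation}
Let $x$ be a child of $f$. At most $2\beta n$ edges at a vertex $v\notin X$ meet $X$, so summing \eqref{eq:step} gives
\begin{equation}\label{eq:rec}
\nu_x(v)=(\nu_zW)(v)\pm O(\beta/n)\qquad(v\notin X).
\end{equation}
Both $\nu_x$ and $\nu_zW$ give mass $O(\beta)$ to $X$, so $\|\nu_x-\nu_zW\|_1=O(\beta)$.

If $x$ is a root, then $\nu_x(v)=\pi(v)\pm O(\beta/n)$ for $v\notin X$, because $v$ is still free with probability $1-O(\beta)$. So $\|\nu_x-\pi\|_1=O(\beta)$ for roots and for their children. By \eqref{eq:walk}, applying $W^2$ at least halves the $\ell_1$-distance between two distributions. Thus if $x$ has grandparent $y$, then
\[
\|\nu_x-\pi\|_1\le\tfrac12\|\nu_y-\pi\|_1+O(\beta).
\]
It follows that $\|\nu_x-\pi\|_1=O(\beta)$ for all $x$. Since the entries of $W$ are $O(1/n)$, equation \eqref{eq:rec} now gives $\nu_x(v)=\pi(v)\pm O(\beta/n)$ for all $x$ and all $v\notin X$. Substituting this into \eqref{eq:step} proves (b) for the flag $(z,f)$. For a child $x$ of $f$, sum over the $r-1$ possible images of $z$ in $e\setminus\{v\}$ and divide by $r-1$.
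\end{proof}

We now pass to almost-spanning hyperforests. It is important that the error $\mu$ below can be much smaller than $\alpha$.

\begin{lemma}\label{lem:single}
Let $1/n\ll\delta\ll\mu,p_0$, and let $H$ be $(p,3\alpha)$-typical on $n$ vertices with $p\ge p_0$. Let $F$ be a hyperforest with $v(F)\le(1-\eps/2)n$ and $\Delta(F)\le\delta n/\log n$. Let $\mathcal B$ be a family of at most $2n$ subsets of $V(H)$, each of size at most $\delta n$. Then there is a random embedding $\varphi$ of $F$ into $H$ with the following properties.
\begin{enumerate}
\item[\textup{(E1)}] For every set $I$ of flags of $F$, every $v\in V(H)$ and every set $E$ of edges at $v$,
\[
\EE\,\big|\{(x,f)\in I:\varphi(x)=v,\ \varphi(f)\in E\}\big|=\frac{|I||E|}{re(H)}\pm\mu.
\]
\item[\textup{(E2)}] Any two distinct vertices of $H$ have a common neighbor in $\varphi(F)$ with probability at most $\mu$.
\item[\textup{(E3)}] For every $B\in\mathcal B$, there are always at most $\mu n$ flags $(x,f)$ of $F$ with $\varphi(x)\in B$.
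\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Delta=\delta n/\log n$, and choose
\[
\delta\ll1/D\ll\zeta\ll1/K\ll\gamma\ll\beta\ll\mu,p_0.
\]
Take $F_0\subseteq F_1\subseteq F$ from Lemma~\ref{lem:split}. Root $F_0$ arbitrarily. Root each piece at its anchor if it has one, and arbitrarily otherwise.

\medskip\noindent\emph{Step 1: embedding $F_0$.}
Let $X$ be a $\beta$-random set conditioned on the conclusions of Lemma~\ref{lem:set}. Each vertex lies in $X$ with probability at most $2\beta$. Let $\varphi_0$ be the greedy embedding of $F_0$ avoiding $X$. Given $X$ and $\varphi_0$, let $w_P$ be the distribution obtained by continuing the greedy embedding on the piece $P$ \emph{alone}. Thus $\varphi_0$ followed by a sample from $w_P$ is a greedy embedding of $F_0\cup P$, to which Lemma~\ref{lem:greedy} applies. The \emph{load} of a vertex $u\notin X\cup\varphi_0(V(F_0))$ is the sum over all pieces $P$ of the $w_P$-probability that $u$ is used.

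\begin{claim}
With probability at least $1-n^{-5}$, every load is at most $1$, and for every $B\in\mathcal B$ the vertices of $F_0$ mapped into $B$ have total degree at most $\gamma n$ in $F$.
\end{claim}

\begin{proof}
Given the earlier steps, each vertex of $F_0$ lands in $B$ with probability $O(\delta)$. One step contributes at most $r\Delta$ to the total degree, so the second assertion follows from Lemma~\ref{lem:freedman}.

Fix $u$, and let $x\notin V(F_0)$ be a vertex of a piece. Suppose first that $x$ is not a child of an anchor. Then $x$ is mapped to $u$ with $w_P$-probability at most $(1+20\alpha)/n$. Indeed, for the root of a piece without an anchor and for its children, this probability is at most $(1+O(\beta))\pi(u)$. In all other cases we condition on the image $z$ of the grandparent of $x$. The probability is zero if $z=u$ and at most $(1+O(\beta))W^2(z,u)$ otherwise, so \eqref{eq:walk} applies.

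A child of an anchor $a$ is mapped to $u$ with probability at most $(1+4\alpha)/(pn)$, and only if $\varphi_0(a)\in N(u)$. Let $c_a\le r\Delta$ be the number of children of $a$ in pieces. As long as $u$ is unused, typicality shows that the next vertex of $F_0$ lands in $N(u)$ with probability at most $(1+11\alpha)p$, given the earlier steps. By Lemma~\ref{lem:freedman}, with probability at least $1-n^{-10}$ either $\varphi_0$ uses $u$ or
\[
\sum_{a:\,\varphi_0(a)\in N(u)}c_a\le(1+11\alpha)p\sum_ac_a+\alpha pn.
\]
In the latter case the load of $u$ is at most $(1+20\alpha)v(F)/n+2\alpha\le1$.
\end{proof}

We condition on the event in the claim. All quantities whose expectations we estimate below are at most $n^3$, so this changes those expectations by $o(1)$, which we ignore.

\medskip\noindent\emph{Step 2: embedding most pieces.}
Fix $X$ and $\varphi_0$. Form an auxiliary hypergraph whose vertices are the pieces and the free vertices of $H$. For each piece $P$ and each outcome $\psi$ of $w_P$, include the edge $\{P\}\cup\psi(V(P)\setminus V(F_0))$ with weight $w_P(\psi)$. The total weight is $1$ at each piece and at most $1$ at each free vertex.

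Two pieces lie in no common edge, and a piece and a free vertex lie in edges of total weight $O(K/n)$. Now let $u,v$ be free. By the proof of Lemma~\ref{lem:greedy}(a), two given vertices of a piece are mapped to $u,v$ with $w_P$-probability $O(1/n^2)$, unless they are children of one edge whose top is the anchor. In that case the probability is $O(1/n)$, and it is zero unless the anchor is mapped into $[uv]$. So $u,v$ lie in edges of total weight $O((K+\Delta)/n)=o(1)$.

Apply Corollary~\ref{cor:matching} with $\zeta^2$ in place of $\zeta$. The random matching $M$ extends $\varphi_0$ injectively to the pieces that it covers. Each piece is uncovered with probability at most $\zeta^2$. By Markov's inequality, with probability at least $1-\zeta$ the uncovered pieces have at most $\zeta n$ vertices outside $F_0$. For each fixed $X$ and $\varphi_0$ we condition $M$ on this event. Doing so changes any probability by at most $\zeta$, and increases it by a factor of at most $2$.

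\medskip\noindent\emph{Step 3: completing the embedding.}
At most $2\gamma n$ vertices and at most $2\gamma n$ edges remain. We add them by repeatedly adding an isolated vertex, an edge with one old vertex, or a path of length two between old vertices. Each time we choose uniformly among the extensions whose new vertices are unused vertices of $X$. By Lemma~\ref{lem:set} there are at least $\beta^{2r}p^2n/r-4r\gamma n\ge\beta^{3r}n$ choices for the vertex, edge or path. Hence a vertex embedded in this step goes to any specified place with probability $O(\beta^{-3r}/n)$. This defines $\varphi$.

\medskip\noindent\emph{Proof of (E1).}
Let $d_0$ be the degree in $F$ of the vertex of $F_0$ mapped to $v$, or zero if there is none. By Lemma~\ref{lem:greedy}(a), $\EE d_0=O(1)$.

First count the flags whose edges are embedded in Steps 1 and 2. If every piece $P$ were embedded according to $w_P$, the expected count would be
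\[
(|I|\pm r\gamma n)\,|E|\,\frac{1\pm O(\beta)}{re(H)}=\frac{|I||E|}{re(H)}\pm O(\beta).
\]
Here we used Lemma~\ref{lem:greedy}(b) and the fact that each edge meets $X$ with probability $O(\beta)$. Using the unconditioned matching $M$ instead changes the expectation by a factor $1\pm\zeta^2$. The count is always at most $K+d_0$, so conditioning $M$ changes it by a further $O(\zeta K)$.

The flags $(x,f)$ with $f$ embedded in Step 3 are of three kinds. Those for which $x$ is also embedded in Step 3 contribute $O(\gamma\beta^{-3r})$ in expectation. Those for which $x$ is embedded earlier and $f\notin E(F_1)$ contribute $O(\gamma)$, since such an $x$ is mapped to $v$ with probability $O(1/n)$. In the remaining flags, $f$ lies in an uncovered piece with anchor $x$, and these contribute at most $2\zeta^2\,\EE d_0$. All the errors together are less than $\mu$.

\medskip\noindent\emph{Proof of (E2).}
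Fix distinct $u,v$. With probability $1-O(\beta)$ neither lies in $X\cup\varphi_0(V(F_0))$. In this case, if they have a common neighbor in $\varphi(F)$, then they are the images of two vertices $x,y$ that are embedded in Step 2 and have a common neighbor in $F$. There are $O(n\Delta)$ pairs with a common neighbor in $F$. Such a pair is mapped to $u,v$ in Step 2 with probability $O(D^2/n^2)$. This follows from Lemma~\ref{lem:greedy}(a) if $x,y$ lie in the same piece, and from the last bound in Corollary~\ref{cor:matching} otherwise. The total probability is $O(\beta+D^2\Delta/n)\le\mu$.

\medskip\noindent\emph{Proof of (E3).}
Of the flags $(x,f)$ with $\varphi(x)\in B$, at most $\gamma n$ have $x\in V(F_0)$, and at most $2r\gamma n$ have $f$ embedded in Step 3. There are at most $K|B|\le K\delta n$ others.
\end{proof}

Repeating this embedding gives an approximate decomposition whose leftover has small maximum degree.

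\begin{lemma}\label{lem:approx}
Let $1/n\ll\delta\ll\tau,p$, and let $H$ be $(p,2\alpha)$-typical on $n$ vertices. Let $F_1,\dots,F_N$, where $N\le3n$, be hyperforests with at most $(1-\eps)n$ vertices and maximum degree at most $\delta n/\log n$. Suppose that $\sum_ie(F_i)=(1-\lambda)e(H)$ with $\lambda\ge\tau$. Then they pack into $H$ so that the unused edges have maximum degree at most $\lambda n$.
\end{lemma}

\begin{proof}
Choose $\delta\ll\mu\ll\tau,p$, and put $\lambda_i=1-\sum_{j\le i}e(F_j)/e(H)$. Start with $H_0=H$. As long as $H_{i-1}$ is $(\lambda_{i-1}p,3\alpha)$-typical, embed $F_i$ into it by Lemma~\ref{lem:single} with $p_0=\tau p$, and delete the used edges to get $H_i$.

Fix a set $S$ of $k\in\{1,2\}$ vertices. Let $n_i=|N_{H_i}(S)|$ and $L_i=n_{i-1}-n_i$, so that $0\le L_i\le2r\delta n/\log n$. Put
\[
q_i=e(F_i)/e(H_{i-1})=1-\lambda_i/\lambda_{i-1}=O(1/n),
\]
and write $\EE_i$ for expectation given the first $i-1$ embeddings. Let $v\in S$. For each $1\le j<r$, apply (E1) to all flags of $F_i$ and to the edges at $v$ that contain at least $j$ vertices of $N_{H_{i-1}}(S)$. Summing over $j$, the expected number of $w\in N_{H_{i-1}}(S)$ for which $[vw]$ is used is $q_in_{i-1}\pm r\mu$.

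If $k=2$, a vertex counted for both members of $S$ is a common neighbor of $S$ in the copy of $F_i$. Two vertices of a hyperforest have at most $r$ common neighbors, so by (E2) the expected number of such vertices is at most $r\mu$. Hence $\EE_iL_i=kq_in_{i-1}\pm3r\mu$, and
\[
\EE_in_i=(\lambda_i/\lambda_{i-1})^kn_{i-1}\pm4r\mu.
\]
For every time $j$ that the process reaches, we therefore have
\[
\frac{n_j}{\lambda_j^k}=n_0-\sum_{i\le j}\frac{L_i-\EE_iL_i}{\lambda_i^k}\pm\frac{12r\mu n}{\tau^2}.
\]
By Lemma~\ref{lem:freedman} and a union bound, with positive probability $n_j=\lambda_j^k(n_0\pm\sqrt\mu\,n)$ for all such $j$ and all $S$. Then every $H_j$ is $(\lambda_jp,3\alpha)$-typical, so the process runs to the end, and $\Delta(H_N)\le\lambda n$.
\end{proof}

\section{Requests and absorbers}\label{sec:abs}

A \emph{request} in a linear $r$-graph $G$ is a nonempty set of at most $40$ subhypergraphs, its \emph{options}, of one of two types.
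\begin{itemize}
\item In a request of \emph{leaf type}, the options are single edges through a specified vertex, the \emph{apex}.
\item In a request of \emph{path type}, the options are paths with the same two ends and the same length, which is $1$ or $3$.
\end{itemize}
The \emph{support} of a request is the set of all vertices of its options. It has size at most $s:=120r$. A system of requests is \emph{$\eta$-sparse} if every vertex lies in at most $\eta n$ supports and every edge occurs in at most $40$ requests. Such a system has at most $\eta n^2$ requests. A \emph{selection} is an edge set formed by taking one option from each request, so that the options taken are pairwise edge-disjoint.

\begin{lemma}\label{lem:serve}
Let $1/n\ll\eta\ll\kappa\ll p$. Let $G$ be an $n$-vertex linear $r$-graph with a spanning $(p,2\alpha)$-typical subhypergraph $H$. Consider an $\eta$-sparse system of requests in $G\setminus H$, all of one type. Let $F_1,\dots,F_t$, where $t=\lceil\kappa n\rceil$, be hyperforests of that type with at most $(1-\eps)n$ vertices and maximum degree at most $\eta n/\log n$. Then there is $H^*\subseteq H$ with $\Delta(H^*)\le10\kappa n$ such that $F_1,\dots,F_t$ decompose $H^*\cup S$ for every selection $S$.
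\end{lemma}

\begin{proof}
Choose $\eta\ll\mu\ll\kappa$ and put $\beta=\eps/4$. By taking independent $\beta$-random sets and applying the Chernoff bound, we can fix sets $X_1,\dots,X_t$ that satisfy the conclusions of Lemma~\ref{lem:set} for $H$ and have the following property.
\begin{itemize}
\item[$(*)$] For every set $U$ of at most $s$ vertices and every $v\notin U$, at least $\beta^st/2$ indices $i$ satisfy $U\subseteq X_i$ and $v\notin X_i$.
\end{itemize}
For leaf type, let $B_u$ be the set of apexes of the requests whose supports contain the vertex $u$. Then $|B_u|\le\eta n$. For path type, let $B_u=\emptyset$.

For $i=1,\dots,t$ in turn, we use Lemma~\ref{lem:single} to choose an embedding $\varphi_i$ of $F_i$ into the unused edges of $H-X_i$, with $\mathcal B=\{B_u\setminus X_i:u\in V(G)\}$. We stop if the used edges have maximum degree greater than $6\kappa n$. Until then the host is $(p(1-\beta)^{r-2},3\alpha)$-typical and has at least $(1-\eps/3)n$ vertices, so the lemma applies. By (E1) and \eqref{eq:walk}, each step increases the used degree of a given vertex by at most $5$ in expectation. By Lemma~\ref{lem:freedman}, with probability $1-o(1)$ the used edges have maximum degree at most $6\kappa n$ throughout.

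\medskip\noindent\emph{Leaf type.}
In each leaf edge choose a \emph{base}, a vertex such that the other vertices of the edge have degree one. A leaf edge of $F_i$ \emph{fits} a request if $\varphi_i$ maps its base to the apex and the rest of the support lies in $X_i$. Fix a request, and apply $(*)$ with $v$ its apex and $U$ the rest of its support. For each of the resulting indices $i$, (E1) shows that the conditional expected number of fitting leaf edges of $F_i$ is at least $\sigma/2-\mu\ge\sigma/3$. By Lemma~\ref{lem:freedman} we can fix the embeddings so that every request has at least $\beta^s\sigma t/10\ge\kappa^2n$ fitting leaf edges.

Form a graph whose vertices are the pairs consisting of a request and a leaf edge that fits it. Join two pairs if they have the same leaf edge, or if their leaf edges lie in the same $F_i$ and their supports meet in $X_i$. A pair has at most $\eta n$ neighbors of the first kind, since the two requests have the same apex. For a neighbor of the second kind, there are at most $s$ choices for a common vertex $u\in X_i$ of the supports. The base of its leaf edge is then mapped to some $v\in B_u$, which leaves at most $\mu n$ choices for this leaf edge by (E3). Its request has $[uv]$ as an option, which leaves at most $40$ choices. So the maximum degree is at most $\eta n+40s\mu n\le\kappa^2n/2$.

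By Theorem~\ref{thm:haxell}, we can assign distinct fitting leaf edges to the requests so that the supports assigned to each $F_i$ are disjoint inside $X_i$. Let $H^*$ consist of all used edges except the images of the assigned leaf edges. Given a selection, map each assigned leaf edge to the selected option, keeping its base fixed. Since $\varphi_i$ avoids $X_i$, the new maps are embeddings, and they decompose $H^*\cup S$.

\medskip\noindent\emph{Path type.}
Fix embeddings whose union has maximum degree at most $6\kappa n$. Assign each request to an index $i$ such that $X_i$ contains its support, so that each index receives at most $2\sqrt\eta\,n$ requests and these have disjoint supports. This can be done greedily. Indeed, by $(*)$ a request has at least $\kappa^2n$ suitable indices. At most $s\eta n$ of them already hold an intersecting support, and at most $\sqrt\eta\,n$ already hold $\sqrt\eta\,n$ or more requests.

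Now treat the requests one at a time. Suppose that the current one is assigned to $i$ and that its options are $x$--$y$ paths of length $\ell$. Take a new member of a fixed family of at least $\sigma n$ disjoint bare paths of length seven in $F_i$, and inside it a bare $a$--$b$ path of length $\ell+4$. Discard the images of its edges. Choose paths of length two in $H$ from $\varphi_i(a)$ to $x$ and from $y$ to $\varphi_i(b)$, which we call \emph{connectors}. We require their edges to be unused. We also require their vertices other than the ends to lie in $X_i$ and to avoid the supports and the other connectors belonging to $i$.

The connectors belonging to one index have maximum degree at most two, so the used edges always have maximum degree at most $6\kappa n+2t\le10\kappa n$. Of the at least $\beta^{2r}p^2n$ candidates for a connector given by Lemma~\ref{lem:set}, our requirements thus exclude at most $20r\kappa n+4r(s+4r)\sqrt\eta\,n$. So a choice is always possible.

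Let $H^*$ consist of the connectors and the images that were not discarded. Any option of a request, together with its two connectors, forms a $\varphi_i(a)$--$\varphi_i(b)$ path of length $\ell+4$ whose other vertices lie in $X_i$. For each $i$ these paths are vertex-disjoint, so they can replace the discarded bare paths. This gives the decomposition for every selection.
\end{proof}

Next we construct a system of requests that can absorb any subset of the right size from a given sparse set of edges.

\begin{lemma}\label{lem:absorber}
Let $1/n\ll\rho\ll\eta\ll p$, and let $G$ be $(p,\alpha,4)$-typical on $n$ vertices. Let $R,Y\subseteq E(G)$ be disjoint, with $\Delta(R\cup Y)\le\rho n$, $|Y|=2m$ and $n\le m\le|R|\le2m$. For either type, there are a set $A\subseteq E(G)\setminus(R\cup Y)$ with $\Delta(A)\le\eta n$ and an $\eta$-sparse system of requests of that type in $A\cup R\cup Y$, such that $A\cup Y\cup R'$ is a selection for every $R'\subseteq R$ of size $m$.
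\end{lemma}

\begin{proof}
Take the bipartite graph from Lemma~\ref{lem:template}. Identify its set $Y$ with ours, identify $R$ with a subset of $Z$, and delete the rest of $Z$. Each $q\in Q$ is then adjacent to some edges $e_1,\dots,e_d\in R\cup Y$, where $1\le d\le40$. We build a \emph{gadget} for $q$. It consists of a set $A_q$ of new edges and some requests in $A_q\cup\{e_1,\dots,e_d\}$, such that $A_q\cup\{e_k\}$ is a selection of these requests for each $k$. The sets $A_q$ will be disjoint, and $A$ will be their union. A perfect matching between $Q$ and $Y\cup R'$ then shows that $A\cup Y\cup R'$ is a selection.

Fix distinct vertices $a_j,b_j\in e_j$ for each $j$. We describe the gadgets first and find them in $G$ afterwards. Each new edge will be specified by two named vertices. It will contain no other named vertex, and two new edges will meet only in a named vertex.

\medskip\noindent\emph{Leaf type.}
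Take new vertices $w,w_1,\dots,w_d$, and let $A_q$ consist of the edges $f_j=[a_jw_j]$ and $g_j=[w_jw]$. The requests are $\{e_j,f_j\}$ with apex $a_j$ and $\{f_j,g_j\}$ with apex $w_j$ for each $j$, together with $\{g_1,\dots,g_d\}$ with apex $w$. To select $A_q\cup\{e_k\}$, take $e_k,f_k$ from the two requests with index $k$, take $f_j,g_j$ from those with index $j\ne k$, and take $g_k$ from the last request.

\medskip\noindent\emph{Path type.}
Take new vertices $u_0,v_0,u_1,v_1,\dots,u_d,v_d$. Put $f_j=[u_{j-1}v_j]$ for $1\le j\le d$ and $h_j=[u_jv_j]$ for $1\le j<d$. For each $1\le j\le d$ we define two requests. Each has two disjoint \emph{sides} and a list of \emph{middles}, as follows.
\[
\begin{array}{c|c|c}
&\text{sides}&\text{middles}\\\hline
\text{first request}&[a_ju_{j-1}],\ \ [b_jv_j]&e_j,\ \ f_j\\
\text{second request}&[u_{j-1}u_j],\ \ [v_{j-1}v_j]&f_j,\ \ h_{j-1}\text{ if }j>1,\ \ h_j\text{ if }j<d
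\end{array}
\]
An option consists of both sides and one middle. Since $r\ge3$, each side has a vertex other than the two that specify it, and we take one such vertex from each side as the ends. By linearity, a middle meets each side only in one of its two specifying vertices. So every option is a path of length three between these ends.

Let $A_q$ consist of all sides and all the edges $f_j$ and $h_j$. To select $A_q\cup\{e_k\}$, use the middles $e_k,f_k$ in the two requests with index $k$. Use $f_j,h_j$ in those with index $j<k$, and use $f_j,h_{j-1}$ in those with index $j>k$. Every edge of $A_q$ is then used exactly once.

\medskip\noindent\emph{Finding the gadgets.}
Here $O(\cdot)$ depends only on $r$. We count the vertices of $e_1,\dots,e_d$ as belonging to the gadget, so each gadget has $O(1)$ vertices, edges and requests. Build the at most $3m\le\rho n^2$ gadgets one by one. Call a vertex \emph{busy} if it lies in at least $\sqrt\rho\,n$ completed gadgets. There are always $O(\sqrt\rho\,n)$ busy vertices. A busy vertex will enter a gadget only as a vertex of some $e_j$. Hence every vertex will lie in at most $\sqrt\rho\,n+1+40\rho n\le2\sqrt\rho\,n$ gadgets.

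Choose the new named vertices of a gadget in the order listed. The next one, $z$, must be joined to a set $U$ of at most four earlier named vertices. Choose $z\in N(U)$ so that $z$ is neither busy nor already in the gadget, and so that for each $u\in U$:
\begin{itemize}
\item the edge $[uz]$ is not in $R\cup Y$ or in a completed gadget;
\item no vertex of $[uz]\setminus\{u\}$ is busy or already in the current gadget.
\end{itemize}
There are at least $p^4n/2$ candidates, and by linearity these conditions exclude $O(\sqrt\rho\,n)$ of them. So the gadget can be completed, and its new edges intersect only as stated above.

In the end every vertex lies in $O(\sqrt\rho\,n)$ edges of $A$ and in $O(\sqrt\rho\,n)$ supports. An edge of $A$ occurs in at most two requests, and an edge of $R\cup Y$ in at most $40$. Thus $\Delta(A)\le\eta n$ and the system is $\eta$-sparse.
\end{proof}

\section{Proof of Theorem~\ref{thm:typical}}\label{sec:proof}

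Choose constants
\[
1/n\ll\delta\ll\tau\ll\eta_2\ll\kappa_2\ll\rho\ll\eta_1\ll\kappa_1\ll p.
\]
We may assume that no member of $\cF$ has an isolated vertex. By adding single edges to $\cF$, we may also assume that $e(\cF)=e(G)$, where $e(\cF)$ is the total number of edges in the family. While two members have fewer than $n/4$ vertices, replace them by their disjoint union. This preserves the hypotheses, and it suffices to pack the new family.

Now all members but at most one have between $n/(4r)$ and $n/(r-1)$ edges, so $pn/(2r)\le|\cF|\le3n$. By Lemma~\ref{lem:type}, at least $pn/(5r)$ of these large members have the same type. Among them choose disjoint subfamilies $\cF_1$ and $\cF_3$ of sizes $\lceil\kappa_1n\rceil$ and $\lceil\kappa_2n\rceil$. Let $\cF_2$ be the rest of $\cF$. All requests below have this common type.

Independently for each edge of $G$, put it into $R$ with probability $\rho$, into $Y'$ with probability $3\rho$, and into neither otherwise. By the Chernoff bound and the bounded differences inequality, we can fix an outcome in which $R$ is $(\rho p,2\alpha)$-typical, $\Delta(R\cup Y')\le4\rho n$ and $|Y'|\ge2|R|$. Define
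\begin{equation}\label{eq:m}
m=|R|-e(\cF_3)+\lceil\tau n^2\rceil.
\end{equation}
Since $\kappa_2n^2/(4r)\le e(\cF_3)\le\kappa_2n^2$ and $\tau\ll\kappa_2\ll\rho\ll p$, we have $n\le|R|/2\le m\le|R|$. Choose $Y\subseteq Y'$ with $|Y|=2m$.

\medskip\noindent\emph{The first batch.}
Apply Lemma~\ref{lem:absorber}, with $4\rho$ and $\eta_1$, to obtain $A$ and an $\eta_1$-sparse system of requests. The $r$-graph $H_1=G\setminus(A\cup R\cup Y)$ is $(p,2\alpha)$-typical. Lemma~\ref{lem:serve} gives $H_1^*\subseteq H_1$ with $\Delta(H_1^*)\le10\kappa_1n$ such that
\begin{equation}\label{eq:abs}
\cF_1\text{ decomposes }H_1^*\cup A\cup Y\cup R'\quad\text{for every }R'\subseteq R\text{ with }|R'|=m.
\end{equation}
In particular, $e(\cF_1)=e(H_1^*)+|A|+|Y|+m$.

\medskip\noindent\emph{The second batch.}
Let $H_2=H_1\setminus H_1^*$. It is obtained from $G$ by deleting at most $11\kappa_1n$ edges at each vertex, so it is $(p,2\alpha)$-typical. By \eqref{eq:m},
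\[
e(H_2)=e(G)-|R|-e(\cF_1)+m=e(\cF_2)+\lceil\tau n^2\rceil.
\]
Apply Lemma~\ref{lem:approx} with $\lambda=\lceil\tau n^2\rceil/e(H_2)$, which lies between $\tau$ and $\eta_2$. We obtain a packing of $\cF_2$ into $H_2$ whose set $J$ of unused edges satisfies $|J|=\lceil\tau n^2\rceil$ and $\Delta(J)\le\eta_2n$.

\medskip\noindent\emph{The third batch.}
Make each edge of $J$ the only option of a request, choosing its apex or its ends arbitrarily. This system is $\eta_2$-sparse, and $J$ is a selection. Apply Lemma~\ref{lem:serve} with host $R$ and parameters $\eta_2,\kappa_2,\rho p$. It gives $H_3^*\subseteq R$ such that $\cF_3$ decomposes $H_3^*\cup J$.

Finally, let $R'=R\setminus H_3^*$. By \eqref{eq:m},
\[
|R'|=|R|-e(\cF_3)+|J|=m.
\]
The edges of $G$ not used by $\cF_2$ or $\cF_3$ are exactly those of $H_1^*\cup A\cup Y\cup R'$, and $\cF_1$ decomposes these by \eqref{eq:abs}. This proves Theorem~\ref{thm:typical}, and hence Theorem~\ref{thm:main}.\qed

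\medskip
\noindent\textbf{Concluding remarks.}
The bound $\delta n/\log n$ is the same as in the graph theorem of~\cite{ABCHPT}, and it has the same source. Above it, placing the vertices of high degree at random no longer loads all vertices of the host evenly. We expect that the largest $s$ in Question~\ref{q} is $(1/2-o(1))n$ with no degree restriction. The example of stars in the introduction shows that a proof would have to use the particular sizes of the hypertrees, and not only their total. It would also be interesting to know whether every large Steiner triple system of order $6k+1$ decomposes into copies of an arbitrary hypertree with $k$ edges.

\appendix
\section{The structure of hyperforests}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
We may assume that $\gamma\le1$. Put $L=\lceil3/\gamma\rceil$ and $k=\lfloor K/r\rfloor$, and root $F$. We count each vertex among its own descendants and ancestors. Call a vertex \emph{big} if it has at least $k$ descendants. Call a big vertex $y$ \emph{plain} if it has a parent $y^-$, it is the only big child of $y^-$, and it has exactly one big child $y^+$.

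At most $n/k$ big vertices are roots, and at most $n/k$ have no big child. Consequently at most $n/k$ have two or more big children, and these have at most $2n/k$ big children in total. So at most $5n/k$ big vertices are not plain.

For a plain vertex $y$, let $f_y$ be the edge of which $y$ is a child. Let $Z_y$ consist of all descendants of the children of $f_y$ that are not descendants of $y^+$. The only big vertex in $Z_y$ is $y$, and the nearest big ancestor of any vertex of $Z_y$ is $y$ or $y^-$. Since $y^-$ determines $y$, every vertex lies in at most two of the sets $Z_y$, and two such sets can meet only if the depths of their plain vertices differ by one. By averaging, there is a residue class modulo $L$ such that the set $Y$ of plain vertices with depth in this class satisfies
\[
\sum_{y\in Y}|Z_y|\le2n/L\le\gamma n.
\]
Let $F_1=F-\bigcup_{y\in Y}Z_y$. The deleted sets are disjoint, and $y^-,y^+\in V(F_1)$ for all $y\in Y$. We can restore $Z_y$ by adding the path of length two from $y^-$ to $y^+$, and then adding edges with one old vertex each. This proves (iii).

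Take the components of $F_1$ with fewer than $k$ vertices as pieces without anchors. Call the other components \emph{large}. There are at most $n/k$ of them, and the highest vertex of each is big. Let $F_0$ consist of the big vertices in large components, together with the edges of these components that have a big child. Each other edge of a large component whose top lies in $F_0$ defines a piece, consisting of this edge and everything below its children. Such a piece has at most $1+(r-1)(k-1)\le K$ vertices, and (ii) follows.

It remains to bound $v(F_0)$. Call a big vertex a \emph{stop} if it is not plain or is the highest vertex of a large component. There are at most $6n/k$ stops. Walk upwards from a big vertex of a large component until the first stop. This takes fewer than $L$ steps, since any $L$ consecutive plain vertices include a member of $Y$. A plain vertex is the only big child of its parent, so each stop is reached from at most $L$ vertices. Thus the large components contain at most $6Ln/k$ big vertices, and $v(F_0)\le6rLn/k\le\gamma n$.
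\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:type}]
Suppose that $F$ has at least $n/(4r)=50\sigma n$ edges, of which $\ell<\sigma n$ are leaf edges. From the incidence graph of $F$, delete the vertices of $F$ of degree at most one. In the resulting forest, the nodes of degree at most one are exactly the leaf edges. So at most $\ell$ nodes have degree three or more, and the nodes of degree two form at most $2\ell$ maximal paths. These paths contain at least $e(F)-2\ell$ edges of $F$. They therefore contain at least $(e(F)-2\ell)/9-2\ell\ge\sigma n$ disjoint runs of nine consecutive edges of $F$. The middle seven edges of each run form a bare path, and these bare paths are vertex-disjoint.
\end{proof}

\end{document}
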